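\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The inviscid thick spray equations]{Well-posedness and global stability of the inviscid thick spray equations in $\mathbb T^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thick spray equations, in which a compressible Euler gas and a kinetic population of droplets interact through drag, through the gas pressure, and through the volume occupied by the droplets. The last two couplings lose a derivative. We prove local well-posedness in weighted Sobolev spaces for data of arbitrary size that satisfy a Penrose stability condition. No viscosity, collisions or velocity diffusion are needed. The proof rests on an interaction functional that passes the smoothing produced by phase mixing of the droplets to the inviscid gas, whose pressure gains half a derivative. The estimates are uniform in the strength of an optional Brownian force, and they give a linear rate in the vanishing noise limit. For Brownian droplets we also prove that the Maxwellian equilibrium is globally and exponentially stable, at every droplet volume fraction in $(0,1)$.
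\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A spray is a cloud of droplets carried by a gas. It is called thin when the volume of the droplets can be ignored, and thick when it cannot. Thick sprays occur near fuel injectors, and the equations used to simulate them go back to Dukowicz \cite{Duk} and O'Rourke \cite{OR}; see also \cite{BDM}. In the barotropic case they read
\begin{equation}\label{TS}
\left\{
\begin{aligned}
&\partial_t(\alpha\varrho)+\dv(\alpha\varrho u)=0,\\
&\partial_t(\alpha\varrho u)+\dv(\alpha\varrho u\otimes u)+\alpha\nabla p(\varrho)=J-nu,\\
&\partial_tf+v\cdot\nabla_xf+\dv_v\big((u-v-\nabla p(\varrho))f\big)=\sigma\Delta_vf,
\end{aligned}
\right.
\end{equation}
where
\[
n=\int_{\R^3}f\dd v,\qquad J=\int_{\R^3}vf\dd v,\qquad \alpha=1-n.
\]
Here $x\in\T^3=(\R/\ell\mathbb Z)^3$ with any period $\ell>0$, and $v\in\R^3$. The gas has density $\varrho$, velocity $u$ and volume fraction $\alpha$, and $f$ is the distribution function of the droplets. The pressure is smooth on $(0,\infty)$ with $p'>0$. The classical model has $\sigma=0$, while $\sigma>0$ describes Brownian droplets. We use units in which the drag coefficient and the material density of the droplets equal $1$, and in which $0\le\sigma\le1$.

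The difficulty of \eqref{TS} is a loss of derivatives. The droplets are driven by $\nabla p$, and the equation for the gas density contains $\partial_t\alpha=\dv J$. An $H^k$ estimate for either phase therefore calls for $k+1$ derivatives of the other. The same pressure coupling makes the macroscopic two-fluid equations with a common pressure non-hyperbolic.

\subsection{Related literature}
Thin sprays have no such loss. For an inviscid gas, local classical solutions were constructed by Baranger and Desvillettes \cite{BD}, and by Mathiaud \cite{Mat} with collisions. For Brownian droplets, global solutions near a Maxwellian were obtained by Carrillo, Duan and Moussa \cite{CDM} in the incompressible case and by Duan and Liu \cite{DL} in the compressible case. The low Mach number limit is studied in \cite{LNZ}.

For thick sprays, the closest result is due to Ertzbischoff and Han-Kwan \cite{EHK}. They proved local well-posedness in Sobolev spaces under a Penrose condition when the gas is \emph{viscous}. Their proof builds on the averaging estimates of Han-Kwan and Rousset \cite{HR} and uses the parabolic regularity of $u$. For the inviscid system \eqref{TS}, Buet, Despr\'es and Desvillettes \cite{BDD} proved linear stability of homogeneous solutions with radially decreasing profiles. Buet, Despr\'es and Fournet \cite{BDF}, and Bian, Despr\'es, Fournet and Grenier \cite{BDFG}, showed that sound waves undergo Landau damping or amplification, and that amplification makes the linearized problem ill-posed. Fournet, Buet and Despr\'es \cite{FBD} proved local existence for a modified model, in which the singular couplings are mollified.

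To our knowledge, the nonlinear Cauchy problem for \eqref{TS} in spaces of finite regularity has remained open, even near equilibrium. We also know of no global existence result for it. This paper solves the local problem under the Penrose condition, and the global problem near equilibrium when $\sigma>0$.

Our starting point is the work of Li, Ni, Zhang and Zhang \cite{LNZZ} on the Navier--Stokes--Euler two-phase system. There the inviscid phase has no dissipation of its own. It receives that of the other phase through the coupling, and the transfer is captured by cross terms added to the energy, in the tradition of Shizuta and Kawashima \cite{SK}. We use this principle with the droplets as the donor phase. What is transferred is now a gain of regularity, strong enough to repair the loss of derivatives.

\subsection{Reformulation and the stability condition}
Fix $\bar\varrho>0$, and introduce the enthalpy $h=\int_{\bar\varrho}^{\varrho}p'(s)s^{-1}\dd s$. We regard $\varrho$ and $p'=p'(\varrho)$ as functions of $h$. Set
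\[
M=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad f=\sqrt M\,g,\qquad a=\nabla_v+\frac v2,\qquad a^*=-\nabla_v+\frac v2,
\]
so that $\nabla_vf=-\sqrt M\,a^*g$. Since the kinetic equation implies $\partial_t\alpha=\dv J$, system \eqref{TS} is equivalent to the following system for $W=(h,u,g)$:
\begin{equation}\label{S}
\left\{
\begin{aligned}
&\partial_th+u\cdot\nabla h+p'\dv u+\frac{p'}{\alpha}\int_{\R^3}(v-u)\cdot\nabla_xg\,\sqrt M\dd v=0,\\
&\partial_tu+u\cdot\nabla u+\nabla h=\frac{J-nu}{\alpha\varrho},\\
&\partial_tg+v\cdot\nabla_xg+\mathcal L_\sigma g-F\cdot a^*g=0,\qquad F:=u-\varrho\nabla h.
\end{aligned}
\right.
\end{equation}
Here
\begin{equation}\label{L}
\mathcal L_\sigma=a^*\cdot a+(1-\sigma)a^*\cdot a^*
=-\sigma\Delta_v+\frac{2-\sigma}4|v|^2-(1-\sigma)\Big(v\cdot\nabla_v+\frac32\Big)-\frac32 .
\end{equation}
For an integer $m\ge0$, let $X^m$ be the space with norm
\[
\|W\|_m^2=\|(h,u)\|_{H^m}^2+\sum_{|\mu|+|\nu|\le m}\|\partial_x^\mu a^\nu g\|_{L^2_{x,v}}^2 .
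\]
We call a state \emph{admissible} if it is real and has $\varrho>0$ and $\alpha>0$ on $\T^3$.

Freeze the coefficients of the linearized first-order part of \eqref{S} at a point $x$. Plane waves with direction $\omega\in\mathbb S^2$ and complex speed $z$ then correspond to the zeros of
\begin{equation}\label{PF}
\mathscr P(x,\omega,z)=(z-\omega\cdot u)^2\Big(1-\frac{\varrho p'}{\alpha}\,\mathcal Z\Big)-p',
\qquad
\mathcal Z(x,\omega,z)=\int_{\R^3}\frac{\omega\cdot\nabla_vf}{\omega\cdot v-z}\dd v .
\end{equation}
This dispersion relation appears in \cite{BDF,BDFG}. The function $\mathcal Z$ is defined for $\im z>0$ and extends continuously to the real axis (Lemma \ref{LP}). Our stability condition is
\begin{equation}\label{P}
\mathscr P(x,\omega,z)\neq0\quad\text{for all }x\in\T^3,\ \omega\in\mathbb S^2,\ \im z\ge0.\tag{P}
\end{equation}

\subsection{Main results}
The first theorem includes the classical case $\sigma=0$. Taking $W_*=W_0$, it applies to every admissible datum in $X^k$ that satisfies \eqref{P}.

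\begin{thm}[Local well-posedness, uniformly in the noise]\label{T1}
Let $k\ge6$, and let $W_*\in X^6$ be admissible and satisfy \eqref{P}. There is $\delta_*>0$ such that, for every $\mathsf R>0$, there are $T,C>0$ with the following property. If $\sigma\in[0,1]$ and
\[
\|W_0-W_*\|_5\le\delta_*,\qquad\|W_0\|_k\le\mathsf R,
\]
then \eqref{S} has a unique admissible solution $W\in L^\infty(0,T;X^k)\cap{\rm Lip}([0,T];X^{k-2})$ with $W(0)=W_0$. It satisfies
\begin{equation}\label{E1}
\sup_{0\le t\le T}\|W(t)\|_k^2+\int_0^T\Big(\|(h,n,J)\|_{H^{k+1/2}}^2+\|\dv u\|_{H^{k-1/2}}^2\Big)\dd t\le C,
\end{equation}
and $f\ge0$ if $f_0\ge0$. Any two such solutions with the same $\sigma$ satisfy
\begin{equation}\label{E2}
\sup_{0\le t\le T}\|W^1(t)-W^2(t)\|_{k-1}\le C\|W^1_0-W^2_0\|_{k-1}.
\end{equation}
\end{thm}

\begin{rem}
No smallness is assumed. Condition \eqref{P} is open, and it holds whenever $f(x,\cdot)$ is a positive function of $|v-u(x)|$ for each $x$ (Lemma \ref{LP}). After a change of the unit of velocity, the space $X^k$ accommodates any smooth $f_0$ that decays, with its derivatives, like some Gaussian.
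\end{rem}

\begin{rem}
A zero of $\mathscr P$ with $\im z>0$ gives plane waves of frequency $\xi$ that grow like $e^{t|\xi|\im z}$, so a condition such as \eqref{P} is to be expected. We do not treat the marginal case in which $\mathscr P$ has real zeros. That case occurs, for example, at points where there are no droplets.
\end{rem}

\begin{thm}[Vanishing noise limit]\label{T2}
Let $k\ge7$, and let $W^\sigma$ be the solutions given by Theorem \ref{T1} for a fixed datum $W_0$. Then $\sup_{0\le t\le T}\|W^\sigma(t)-W^0(t)\|_{k-2}\le C\sigma$.
\end{thm}

If the noise is nonzero, we can choose the unit of velocity so that $\sigma=1$. For $\bar n\in(0,1)$ and $\bar\alpha=1-\bar n$, the state $\bar W=(0,0,\bar n\sqrt M)$ is then an equilibrium. We give $\T^3$ total measure one.

\begin{thm}[Global stability for Brownian droplets]\label{T3}
Let $k\ge6$, $\sigma=1$ and $\bar n\in(0,1)$. There are $\delta_0,c,C>0$ such that, if $\|W_0-\bar W\|_k\le\delta_0$ and
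\begin{equation}\label{cons}
\int_{\T^3}n\dd x=\bar n,\qquad\int_{\T^3}\alpha\varrho\dd x=\bar\alpha\bar\varrho,\qquad\int_{\T^3}(\alpha\varrho u+J)\dd x=0
\end{equation}
at $t=0$, then the solution is global and
\[
\|W(t)-\bar W\|_k\le Ce^{-ct}\|W_0-\bar W\|_k\qquad(t\ge0).
\]
\end{thm}

\begin{rem}
The integrals in \eqref{cons} are conserved, so \eqref{cons} only identifies the final state and the Galilean frame. We make no claim about global existence when $\sigma=0$.
\end{rem}

\subsection{Strategy of the proofs}
The terms that lose a derivative pair the pressure with a velocity average of $f$. They can be controlled if both gain half a derivative in $L^2_t$. For free transport, this gain follows from the commutator multiplier of Jabin, Lin and Tadmor \cite{JLT}. We exponentiate that multiplier, as in Doi's method for Schr\"odinger equations \cite{Doi}. The gas has no such gain by itself. We pass it to the gas through a cross term $K$, defined as a discounted Lyapunov integral along the frozen linear flow. The Penrose condition bounds this integral. The multiplier is large on the part of $f$ that has yet to interact with the gas, and this pays for the discount.

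The resulting quadratic form is a strict symmetrizer, in the spirit of Kreiss \cite{Kr}. Its principal part depends on the direction of the spatial frequency in a Lipschitz way, so it almost commutes with the force term. Variable coefficients can then be handled by a partition of unity, without straightening the characteristics. This gives Theorems \ref{T1} and \ref{T2}.

For Theorem \ref{T3}, the half-derivative gain and the Brownian dissipation control all high frequencies except the gas vorticity, which is damped by the drag. The low frequencies are treated by interaction functionals like those in \cite{LNZZ,DL}.

\subsection{Outline of this paper}
Section 2 fixes the notation and collects elementary lemmas. Section 3 constructs the interaction functional and proves the linear estimate. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Preliminaries}
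\subsection{Notations}
The letters $c,C$ denote positive constants. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and Hermitian product, and $\la\zeta\ra=(1+|\zeta|^2)^{1/2}$. The Fourier variables dual to $x$ and $v$ are $\xi$ and $\zeta$, and $D_v=-i\nabla_v$. We set $\omega(\xi)=\xi/|\xi|$ for $\xi\ne0$, and $\omega(0)=0$. Nonzero frequencies satisfy $|\xi|\ge2\pi/\ell$.

We have $v=a+a^*$ and $[a_l,a_{l'}^*]=\delta_{ll'}$. The operator $\mathcal N=a^*\cdot a$ acts on Hermite functions as multiplication by the degree. For $m\in\mathbb Z$, let $X_v^m$ be the space with norm $\|(1+\mathcal N)^{m/2}g\|_{L^2_v}$. Then $X^m_v\subset H^m_v$ for $m\ge0$. The kinetic part of the $X^m$ norm is diagonal in the Fourier--Hermite basis and is equivalent to $\|(1-\Delta_x+\mathcal N)^{m/2}g\|$. This formula also defines $X^m$ for $m<0$. Each of $\partial_{x_l},a_l,a^*_l$ maps $X^m$ to $X^{m-1}$, and the embedding $X^m\subset X^{m-1}$ is compact.

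For $Y=(P,U,G)$ we put
\begin{align*}
|Y|_\sharp^2&=\|P\|_{H^{1/2}}^2+\|\dv U\|_{H^{-1/2}}^2+\|G\|_{H^{1/2}_xH^{-3/2}_v}^2,\\
\mathcal D(Y)&=|Y|_\sharp^2+\|vG\|^2+\sigma\|\nabla_vG\|^2 .
\end{align*}

\subsection{Analytic tools}
\begin{lem}\label{LM}
Let $E$ be a Hilbert space and $\Phi:\T^3\to E$. For scalar $w$,
\[
\|w\Phi\|_{H^{-1/2}(\T^3;E)}\le C\|\Phi\|_{L^\infty}^{1/2}\big(\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^3}\big)^{1/2}\|w\|_{H^{-1/2}} .
\]
\end{lem}
\begin{proof}
The adjoint map $\Psi\mapsto(\Psi,\Phi)_E$ has norm at most $\|\Phi\|_{L^\infty}$ on $L^2$. Since $H^1\subset L^6$, its norm on $H^1$ is at most $C(\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^3})$. Interpolation gives the claim.
\end{proof}

\begin{lem}\label{LL}
Let $m\ge5$ and $|\mu|+|\nu|\le m$. For a vector field $E=E(x)$,
\[
\partial^\mu a^\nu(E\cdot a^*g)=E\cdot a^*\partial^\mu a^\nu g+\mathbf 1_{|\mu|=m}\,\partial^\mu E\cdot a^*g+O_{L^2}\big(\|E\|_{H^{m-1}}\|g\|_m\big).
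\]
\end{lem}
\begin{proof}
The remainder consists of $E\cdot[a^\nu,a^*]\partial^\mu g$, which clearly obeys the bound, and of terms $\partial^{\mu'}E\cdot\partial^{\mu-\mu'}a^\nu a^*g$ with $1\le|\mu'|\le m-1$. Their two factors lie in $H^{m-1-|\mu'|}$ and $H_x^{|\mu'|-1}L^2_v$. The exponents are nonnegative and add up to $m-2>3/2$, so the product is in $L^2$.
\end{proof}

\begin{lem}\label{LP}
Let $W\in X^5$ be admissible.
\begin{enumerate}
\item $\mathcal Z$ is bounded and continuous for $\im z\ge0$. Condition \eqref{P} is equivalent to a uniform bound $|\mathscr P|\ge c\la z\ra^2$ on $\im z\ge0$, and it is open in $X^5$.
\item If $f(x,v)=\Phi(x,|v-u(x)|)$ with $\Phi>0$, then \eqref{P} holds.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have
\[
\mathcal Z=i\int_0^\infty e^{izt}\int_{\R^3}e^{-it\omega\cdot v}\,\omega\cdot\nabla_vf\dd v\dd t .
\]
Since $X^5\subset H^2_xX^3_v$, the inner integral is continuous in $(x,\omega,t)$ and is $O(\la t\ra^{-2}\|g\|_5)$. As $(x,\omega)$ varies, it describes a compact subset of $L^1(0,\infty)$. Hence $\mathcal Z$ is bounded and continuous, and tends to $0$ uniformly as $|z|\to\infty$. The assertions follow by compactness.

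(2) Fix $x$, and put $y=z-\omega\cdot u$ and $\beta=\varrho p'/\alpha$. The integral of $f$ over the plane $\omega\cdot(v-u)=s$ has derivative $-2\pi s\Phi(|s|)$ in $s$. Using $ys/(s-y)=s^2/(s-y)-s$, we obtain
\[
\frac{\mathscr P}{y}=y-\frac{p'}{y}+2\pi\beta\int_\R\frac{s^2\Phi(|s|)}{s-y}\dd s .
\]
The imaginary part is positive if $\im y>0$. It equals $2\pi^2\beta y^2\Phi(|y|)>0$ for real $y\neq0$. At $y=0$ we have $\mathscr P=-p'\ne0$.
\end{proof}

\section{Analysis of the linearized system}
Throughout this section, $W_*\in X^6$ is admissible and satisfies \eqref{P}. For a state $W$ and $Y=(P,U,G)$, define
\[
\mathbb A[W]Y=\begin{pmatrix}
u\cdot\nabla P+p'\dv U+\frac{p'}\alpha\int(v-u)\cdot\nabla_xG\sqrt M\dd v\\[2pt]
u\cdot\nabla U+\nabla P\\[2pt]
v\cdot\nabla_xG+\varrho\nabla P\cdot a^*g
\end{pmatrix}.
\]

\subsection{The interaction functional}
Freeze the coefficients of $\mathbb A[W_*]$ at a point $x$, and consider a frequency $\xi=|\xi|\omega\ne0$. The component of $U$ orthogonal to $\omega$ decouples. On $(P,w,G)\in\C^2\times L^2_v$, where $w=\omega\cdot U$, the symbol is $i|\xi|\mathcal A$ with
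\[
\mathcal A(P,w,G)=\big((\omega\cdot u)P+p'w+\la G,\psi\ra,\ \ P+(\omega\cdot u)w,\ \ (\omega\cdot v)G+P\phi\big).
\]
The coefficients are those of $W_*$ at $x$, and
\[
\phi=\varrho\,\omega\cdot a^*g,\qquad\psi=\frac{p'}\alpha\,\omega\cdot(v-u)\sqrt M .
\]
These two real functions are bounded in $X^3_v$, uniformly in $(x,\omega)$. The operator $-i\mathcal A$ is a bounded perturbation of a skew-adjoint operator, so it generates a group.

For parameters $\Lambda,L\ge1$, set
\[
s_\omega(\zeta)=\exp\Big(\Lambda\frac{\omega\cdot\zeta}{(L^2+|\zeta|^2)^{1/2}}\Big).
\]
Direct differentiation gives
\begin{equation}\label{s}
e^{-\Lambda}\le s_\omega\le e^\Lambda,\qquad
|\nabla\log s_\omega|\le\frac{\Lambda}{(L^2+|\zeta|^2)^{1/2}},\qquad
\omega\cdot\nabla s_\omega\ge\frac\Lambda L\,s_\omega\,\la\zeta/L\ra^{-3}.
\end{equation}

\begin{lem}\label{LK}
There are constants $\Lambda,L,c_*,C_*$, depending only on $W_*$, and self-adjoint operators $K=K(x,\omega)\ge0$ on $\C^2\times L^2_v$, with the following properties.
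\begin{enumerate}
\item $K$ maps $\C^2\times X_v^{-2}$ to $\C^2\times X_v^2$ with norm at most $C_*$.
\item The operator $S(x,\omega)={\rm diag}(1,1,s_\omega(D_v))+K$ satisfies, for all $Y=(P,w,G)\in\C^2\times X^1_v$,
\begin{equation}\label{pos}
2\re\la i\mathcal AY,SY\ra\ge c_*\big(|P|^2+|w|^2+\|G\|_{H_v^{-3/2}}^2\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Define the observed quantities and their discounted integral by
\[
o(Y)=\big(P,w,\la G,\psi\ra,\la G,\phi\ra\big)\in\C^4,\qquad
\mathfrak q(Y)=\int_0^\infty e^{-t/L}\,|o(e^{-it\mathcal A}Y)|^2\dd t .
\]
In Steps 1--3, the constants $C,C_0,C_1$ do not depend on $x,\omega,\Lambda$ or $L$.

\emph{Step 1: comparison with free transport.} Let $b_\varphi(t)=\la e^{-it\omega\cdot v}G,\varphi\ra$. We claim that
\begin{equation}\label{q1}
\mathfrak q(Y)\le C\Big(|P|^2+|w|^2+\sum_{\varphi\in\{\phi,\psi\}}\int_0^\infty e^{-t/L}|b_\varphi(t)|^2\dd t\Big).
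\end{equation}
Write $(P(t),w(t),G(t))=e^{-it\mathcal A}Y$, and denote the transform $\int_0^\infty e^{izt}(\cdot)\dd t$ by a tilde. For large $\im z$ we have $(\mathcal A-z)\widetilde Y=-iY$. Put $y=z-\omega\cdot u$ and $\beta=\varrho p'/\alpha$. Since $\phi\psi=-\beta\,\omega\cdot(v-u)\,\omega\cdot\nabla_vf$, the third row gives
\[
\la\widetilde G,\psi\ra=\widetilde b_\psi+\beta y\mathcal Z\widetilde P .
\]
Solving the first two rows, we find
\[
\widetilde P=\frac{y(iP+\widetilde b_\psi)+ip'w}{\mathscr P},\qquad
\widetilde w=\frac{iP+\widetilde b_\psi+iy(1-\beta\mathcal Z)w}{\mathscr P}.
\]
By Lemma \ref{LP}, these expressions are holomorphic for $\im z>0$ and bounded by $C\la z\ra^{-1}(|P|+|w|+|\widetilde b_\psi|)$. The Paley--Wiener theorem on the half-plane $\im z>1/(2L)$ bounds $\int_0^\infty e^{-t/L}(|P(t)|^2+|w(t)|^2)\dd t$ by the right side of \eqref{q1}. For $\varphi\in\{\phi,\psi\}$, Duhamel's formula gives
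\[
\la G(t),\varphi\ra=b_\varphi(t)-i\int_0^tP(t')\la e^{-i(t-t')\omega\cdot v}\phi,\varphi\ra\dd t'.
\]
The kernel is $O(\la t-t'\ra^{-2})$, so Young's inequality completes the proof of \eqref{q1}.

\emph{Step 2: the size of the cross term.} Put $\|G\|_*^2=\int s_\omega(\zeta)\la\zeta/L\ra^{-3}|\widehat G(\zeta)|^2\dd\zeta$. We claim that
\begin{equation}\label{q2}
\mathfrak q(Y)\le C_0\big(|P|^2+|w|^2+\|G\|_*^2\big)\qquad\text{whenever }L\ge\Lambda e^\Lambda .
\end{equation}
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
|b_\varphi(t)|^2\le C\|\varphi\|_{H^3}^2\int\la\zeta-t\omega\ra^{-6}|\widehat G(\zeta)|^2\dd\zeta .
\]
Let $t\ge0$, so that $s_\omega(t\omega)\ge1$. If $|\zeta-t\omega|\le L/\Lambda$, then $s_\omega(\zeta)\ge e^{-1}$ by \eqref{s}. Otherwise $\la\zeta-t\omega\ra^{-1}\le\Lambda/L\le e^{-\Lambda}\le s_\omega(\zeta)$. In both cases $\la\zeta-t\omega\ra^{-1}\le e\,s_\omega(\zeta)$. Moreover, $\la\zeta/L\ra\le\sqrt2\,\la\zeta-t\omega\ra\la t/L\ra$. Therefore
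\[
e^{-t/L}\la\zeta-t\omega\ra^{-6}\le C\,s_\omega(\zeta)\la\zeta/L\ra^{-3}\la\zeta-t\omega\ra^{-2}.
\]
Integrating in $t$ and using \eqref{q1} proves \eqref{q2}.

\emph{Step 3: positivity.} Let $K_0\ge0$ be the bounded operator with $\la K_0Y,Y\ra=\mathfrak q(Y)$. We have
\[
\mathfrak q(e^{-i\tau\mathcal A}Y)=e^{\tau/L}\int_\tau^\infty e^{-t/L}|o(e^{-it\mathcal A}Y)|^2\dd t .
\]
Differentiating at $\tau=0$ gives
\begin{equation}\label{q3}
2\re\la i\mathcal AY,K_0Y\ra=|o(Y)|^2-L^{-1}\mathfrak q(Y).
\end{equation}

Next let $\Sigma={\rm diag}(1,1,s_\omega(D_v))$. By \eqref{s},
\[
2\re\la i(\omega\cdot v)G,s_\omega(D_v)G\ra=\int(\omega\cdot\nabla s_\omega)|\widehat G|^2\dd\zeta\ge\frac\Lambda L\|G\|_*^2 .
\]
All other terms in $2\re\la i\mathcal AY,\Sigma Y\ra$ are $O(|o(Y)|^2)$, except for $2\re\, iP\la(s_\omega(D_v)-1)\phi,G\ra$. Since $|s_\omega-1|\le\Lambda e^\Lambda|\zeta|/L$, this term is at most
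\[
2\Lambda e^{3\Lambda/2}L^{-1}\|\phi\|_{H^{5/2}}|P|\,\|G\|_*\le|P|^2+C_\Lambda L^{-2}\|G\|_*^2 ,
\]
where $C_\Lambda$ does not depend on $L$. Thus
\begin{equation}\label{q4}
2\re\la i\mathcal AY,\Sigma Y\ra\ge\Big(\frac\Lambda L-\frac{C_\Lambda}{L^2}\Big)\|G\|_*^2-C_1|o(Y)|^2 .
\end{equation}
Now choose, in this order,
\[
\Lambda=(C_1+2)C_0+2,\qquad L=\max\{\Lambda e^\Lambda,C_\Lambda\},\qquad K=(C_1+2)K_0 .
\]
Combining \eqref{q2}--\eqref{q4}, we get $2\re\la i\mathcal AY,SY\ra\ge|P|^2+|w|^2+L^{-1}\|G\|_*^2$. This implies \eqref{pos}.

\emph{Step 4: smoothing.} We have $|b_\varphi(t)|\le\|G\|_{X_v^{-2}}\|e^{it\omega\cdot v}\varphi\|_{X_v^2}\le C\la t\ra^2\|G\|_{X_v^{-2}}$. With $L$ now fixed, \eqref{q1} shows that the nonnegative form $\mathfrak q$ is bounded on $\C^2\times X_v^{-2}$. By the Cauchy--Schwarz inequality, so is its polar form. This is assertion (1).
\end{proof}

\subsection{Estimate with variable coefficients}
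We next study the linear system
\begin{equation}\label{lin}
\partial_tY+\mathbb A[W]Y+\big(0,0,\mathcal L_\sigma G-F\cdot a^*G\big)-\eta\Delta_xY=R,
\end{equation}
where $F=u-\varrho\nabla h$ is determined by $W$. The parameter $\eta$ will be used to construct solutions.

\begin{prop}\label{PL}
There are $\delta,c,C>0$ and a quadratic form $\mathcal E$ equivalent to $\|\cdot\|^2$, all depending only on $W_*$, such that the following holds. Let $\sigma,\eta\in[0,1]$ and $\sup_t\|W(t)-W_*\|_5\le\delta$. If $Y\in L^2_tX^1\cap H^1_tX^{-1}$ solves \eqref{lin} with $R\in L^2_tX^0$, then
\begin{equation}\label{LE}
\ddt\mathcal E(Y)+c\,\mathcal D(Y)\le C\big(\|Y\|^2+\|\nabla_vG\|_{H^{-1}_xL^2_v}^2+\|R\|^2\big).
\end{equation}
\end{prop}

\begin{proof}
We take $\delta$ so small that, on the ball $\|W-W_*\|_5\le\delta$, the pair $(h,n)$ stays in a fixed compact subset of the admissible range. In this proof, starred constants do not depend on $\delta$.

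\emph{Step 1: localization.} Choose finitely many smooth real functions $\chi_j$, supported in balls $B(x_j,\delta^2)$, with $\sum_j\chi_j^2=1$. Let $S_j$ be the following Fourier multiplier in $x$. At $\xi\ne0$ it acts as $S(x_j,\omega(\xi))$ on $(\widehat P,\omega\cdot\widehat U,\widehat G)$, and as the identity on the part of $\widehat U$ orthogonal to $\xi$. At $\xi=0$ it is the identity. Thus
\[
S_j={\rm diag}(1,I,\mathbf s)+K_j,
\]
where $\mathbf s$ has symbol $s_{\omega(\xi)}(\zeta)$, and the $U$-component of $K_jY$ is a gradient. By \eqref{s} and Lemma \ref{LK}(1), $S_j$ is self-adjoint, $S_j\ge e^{-\Lambda}$, and $S_j$ is bounded on $X^0$ and on $X^1$. Also,
\begin{equation}\label{Sj}
|S_jY|_\sharp+\|(K_jY)_U\|_{H^{1/2}}\le C_*|Y|_\sharp,\qquad\|(K_jY)_G\|_{L^2_xX^2_v}\le C_*\|Y\| .
\end{equation}
Put $Y_j=\chi_jY=(P_j,U_j,G_j)$ and
\[
\mathcal E(Y)=\sum_j\la S_jY_j,Y_j\ra .
\]
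Each $Y_j$ solves \eqref{lin} with a right side $R_j$ such that
\begin{equation}\label{Rj}
\|R_j\|\le C\big(\|R\|+\|Y\|+\|vG\|+\eta\|\nabla_xY\|\big).
\end{equation}
We pair this equation with $S_jY_j$ and take real parts. The assumed regularity of $Y$ justifies this.

\emph{Step 2: the frozen operator.} Let $\mathbb A_j$ be $\mathbb A[W_*]$ with coefficients frozen at $x_j$. Its action on the part of $\widehat U$ orthogonal to $\xi$ is skew-symmetric. Multiplying \eqref{pos} by $|\xi|$ and summing over $\xi$ gives
\begin{equation}\label{a1}
2\re\la\mathbb A_jY_j,S_jY_j\ra\ge c_*|Y_j|_\sharp^2-C\|Y_j\|^2 .
\end{equation}

\emph{Step 3: the variation of the coefficients.} The coefficients of $\mathbb A[W]$ are $u$, $p'$, $p'/\alpha$, $p'u/\alpha$ and $\varrho a^*g$. We regard the last one as a function of $x$ with values in $H^{3/2}_v$. They are all bounded in $H^2_x\subset C^{1/2}_x\cap W^{1,3}_x$, and they depend on $W\in X^5$ in a Lipschitz way.

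Let $\widetilde\chi_j$ be a cutoff equal to $1$ on $B(x_j,\delta^2)$ and supported in $B(x_j,2\delta^2)$, with $\|\nabla\widetilde\chi_j\|_{L^3}\le C_*$. In $(\mathbb A[W]-\mathbb A_j)Y_j$ we may multiply each coefficient difference by $\widetilde\chi_j$. The resulting functions $\Phi$ satisfy $\|\Phi\|_{L^\infty}\le C_*\delta$ and $\|\nabla\Phi\|_{L^3}\le C_*$.

The first row of $(\mathbb A[W]-\mathbb A_j)Y_j$ involves only $\nabla P_j$, $\dv U_j$ and gradients of the moments $\int(1,v)G_j\sqrt M\dd v$. The third row involves only $\nabla P_j$. By Lemma \ref{LM}, these rows are bounded by $C_*\delta^{1/2}|Y_j|_\sharp$ in $H^{-1/2}$ and in $H_x^{-1/2}H_v^{3/2}$, respectively.

The second row is $\Phi\cdot\nabla U_j$, with $\Phi=\widetilde\chi_j(u-u_*(x_j))$. Its pairing with $U_j$ is $O(\|U_j\|^2)$ after integration by parts. To pair it with the gradient field $(K_jY_j)_U$, we use
\[
\Phi\cdot\nabla U_j=\Phi\dv U_j-U_j\dv\Phi+U_j\cdot\nabla\Phi-\curl(\Phi\times U_j).
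\]
The curl does not contribute, the first term is covered by Lemma \ref{LM}, and the other two are $O(\|U_j\|)$ in $L^2$. With \eqref{Sj}, we obtain
\begin{equation}\label{a2}
2\big|\re\la(\mathbb A[W]-\mathbb A_j)Y_j,S_jY_j\ra\big|\le C_*\delta^{1/2}|Y_j|_\sharp^2+C\|Y_j\|^2 .
\end{equation}
We now fix $\delta$ so that $C_*\delta^{1/2}\le c_*/2$.

\emph{Step 4: the operators in velocity.} The function $\mathcal L_\sigma G_j-F\cdot a^*G_j$ is bounded in $L^2_xX_v^{-2}$ by $C\|G_j\|$. By \eqref{Sj}, its pairing with $(K_jY_j)_G$ is $O(\|Y_j\|^2)$.

For the pairing with $\mathbf sG_j$ we use \eqref{L}. The operator $\mathbf s$ commutes with $\nabla_v$. Its commutators with $v$ and with the skew-symmetric operator $v\cdot\nabla_v+\frac32$ are bounded, because $\nabla s_\omega$ and $\zeta\cdot\nabla s_\omega$ are bounded. Hence
\begin{equation}\label{a3}
\re\la\mathcal L_\sigma G_j,\mathbf sG_j\ra\ge c\big(\sigma\|\nabla_vG_j\|^2+\|vG_j\|^2\big)-C\|G_j\|^2 .
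\end{equation}

Now write $F\cdot a^*=\frac12F\cdot v-F\cdot\nabla_v$. The operator $F\cdot\nabla_v$ is skew-symmetric, so
\[
2\re\la F\cdot\nabla_vG_j,\mathbf sG_j\ra=\la[\mathbf s,F\cdot\nabla_v]G_j,G_j\ra .
\]
In Fourier variables, this commutator has kernel $\big(s_{\omega(\xi)}(\zeta)-s_{\omega(\xi')}(\zeta)\big)\widehat F(\xi-\xi')\cdot i\zeta$. Uniformly in $\zeta$,
\[
|s_{\omega(\xi)}(\zeta)-s_{\omega(\xi')}(\zeta)|\le C|\omega(\xi)-\omega(\xi')|\le C\frac{|\xi-\xi'|}{\la\xi'\ra}.
\]
Since $\sum_\xi\la\xi\ra|\widehat F(\xi)|\le C\|F\|_{H^3}\le C$, Young's inequality yields
\begin{equation}\label{a4}
\big|\re\la F\cdot a^*G_j,\mathbf sG_j\ra\big|\le C\big(\|vG_j\|+\|\nabla_vG\|_{H_x^{-1}L^2_v}\big)\|G_j\| .
\end{equation}

\emph{Step 5: summation.} We have $\re\la-\eta\Delta_xY_j,S_jY_j\ra\ge e^{-\Lambda}\eta\|\nabla_xY_j\|^2$. Because $Y=\sum_j\chi_jY_j$,
\[
\mathcal D(Y)+\eta\|\nabla_xY\|^2\le C\sum_j\big(\mathcal D(Y_j)+\eta\|\nabla_xY_j\|^2\big)+C\|Y\|^2 .
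\]
We add \eqref{a1}--\eqref{a4} over $j$. The terms $\|vG\|\,\|Y\|$ and $\eta\|\nabla_xY\|\,\|Y\|$ from \eqref{Rj} and \eqref{a4} are absorbed by Young's inequality. This proves \eqref{LE}.
\end{proof}

\section{Uniform regularity of the thick spray system}
We keep $W_*$, $\delta$ and $\mathcal E$ from Section 3. Let $({\rm S}_\eta)$ denote system \eqref{S} with $-\eta\Delta_x$ added to the left side of each equation.

\subsection{A priori estimates}
For $V=(\tilde h,\tilde u,\tilde g)$, define
\begin{align*}
\mathcal E_m(V)&=\sum_{|\mu|\le m}\mathcal E(\partial^\mu V)+\sum_{|\mu|+|\nu|\le m,\ \nu\ne0}\|\partial^\mu a^\nu\tilde g\|^2,\\
\mathcal D_m(V)&=\sum_{|\mu|\le m}|\partial^\mu V|_\sharp^2+\sum_{|\mu|+|\nu|\le m}\big(\|v\,\partial^\mu a^\nu\tilde g\|^2+\sigma\|\nabla_v\partial^\mu a^\nu\tilde g\|^2\big).
\end{align*}
Then $\mathcal E_m(V)$ is equivalent to $\|V\|_m^2$, with constants depending only on $W_*$. The next estimate compares two solutions. It will give both the a priori bounds and uniqueness.

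\begin{prop}\label{PN}
Let $m\ge5$ and $\sigma,\eta\in[0,1]$. Let $W^1,W^2\in L^2_tX^{m+1}\cap H^1_tX^{m-1}$ solve $({\rm S}_\eta)$, with additional forcing terms whose difference is $\mathcal S\in L^2_tX^m$. Suppose that, at all times,
\[
\|W^1-W_*\|_5\le\delta,\qquad\|W^1\|_m+\|W^2\|_{m+1}\le\mathsf M,
\]
and that $(h^2,n^2)$ stays in a compact subset of the admissible range. Then $V=W^1-W^2$ satisfies
\begin{equation}\label{NE}
\ddt\mathcal E_m(V)+c\,\mathcal D_m(V)\le C\big(\|V\|_m^2+\|\mathcal S\|_m^2\big),
\end{equation}
where $c,C$ depend only on $W_*$, $m$, $\mathsf M$ and that compact set.
\end{prop}

\begin{proof}
Write $O(1)$ for any term whose $L^2$ norm is at most $C(\|V\|_m+\|\mathcal S\|_m)$.

\emph{The gas equations.} With $Z=(h,u,n,J)$, the first two equations have the form
\[
\partial_t(h,u)+\sum_lB_l(Z)\partial_lZ-\eta\Delta(h,u)=B_0(Z).
\]
The functions $B_l$ are smooth on the admissible range, which is convex. For $\widetilde Z=Z^1-Z^2$ we have $\|\widetilde Z\|_{H^m}\le C\|V\|_m$. For $|\mu|\le m$, the usual Sobolev product and commutator estimates show that
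\[
[\partial^\mu,B_l(Z^1)]\partial_l\widetilde Z,\qquad\partial^\mu\big((B_l(Z^1)-B_l(Z^2))\partial_lZ^2\big),\qquad\partial^\mu\big(B_0(Z^1)-B_0(Z^2)\big)
\]
are $O(1)$. Hence $\partial^\mu V$ satisfies the first two rows of \eqref{lin}, with coefficient state $W^1$ and right side $O(1)$.

\emph{The kinetic equation.} Let $\widetilde F=F^1-F^2$. The difference of the force terms is $F^1\cdot a^*\tilde g+\widetilde F\cdot a^*g^2$, and $\|\widetilde F\|_{H^{m-1}}\le C\|V\|_m$. Let $G=\partial^\mu a^\nu\tilde g$ with $|\mu|+|\nu|\le m$. By Lemma \ref{LL} and the bound on $\|g^2\|_{m+1}$,
\[
\partial^\mu a^\nu\big(F^1\cdot a^*\tilde g+\widetilde F\cdot a^*g^2\big)=F^1\cdot a^*G+\mathbf 1_{|\mu|=m}\big(\partial^\mu F^1\cdot a^*\tilde g+\partial^\mu\widetilde F\cdot a^*g^2\big)+O(1).
\]
The bracket on the right equals $\partial^\mu\widetilde F\cdot a^*g^1+\partial^\mu F^2\cdot a^*\tilde g$. Its second term is $O(1)$, since $F^2\in H^m$. For the first, we use
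\[
\partial^\mu\widetilde F=-\varrho^1\nabla\partial^\mu\tilde h+O(1),\qquad a^*g^1\in L^\infty_xL^2_v .
\]
When $|\mu|<m$, the term $\varrho^1\nabla\partial^\mu\tilde h\cdot a^*g^1$ is itself $O(1)$. So for $\nu=0$ and every $|\mu|\le m$, the third row of \eqref{lin} also holds with right side $O(1)$. Since $\|\nabla_v\partial^\mu\tilde g\|_{H^{-1}_xL^2_v}\le C\|V\|_m$, Proposition \ref{PL} gives
\begin{equation}\label{n1}
\ddt\mathcal E(\partial^\mu V)+c\,\mathcal D(\partial^\mu V)\le C\big(\|V\|_m^2+\|\mathcal S\|_m^2\big).
\end{equation}

If $\nu\ne0$, then $|\mu|<m$ and no derivative is lost. The commutators $[a^\nu,v\cdot\nabla_x]$ and $[a^\nu,\mathcal L_\sigma]$ are polynomials of degree at most $|\nu|$ in $\partial_x,a,a^*$. Hence
\[
\partial_tG+v\cdot\nabla_xG+\mathcal L_\sigma G-F^1\cdot a^*G-\eta\Delta_xG=O(1).
\]
We pair this with $G$, and use \eqref{L} and $\la F^1\cdot a^*G,G\ra=\frac12\la F^1\cdot vG,G\ra$. This gives
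\begin{equation}\label{n2}
\ddt\|G\|^2+c\big(\|vG\|^2+\sigma\|\nabla_vG\|^2\big)\le C\big(\|V\|_m^2+\|\mathcal S\|_m^2\big).
\end{equation}
Summing \eqref{n1} and \eqref{n2} proves \eqref{NE}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Set $\delta_*=\delta/2$.

\emph{Approximate solutions.} For $0<\eta\le1$, consider $({\rm S}_\eta)$ with $\sigma$ replaced by $\sigma_\eta=\max\{\sigma,\eta\}$. Write it as $\partial_tW+\mathbb BW=\mathbb F(W)$, where
\[
\mathbb B=-\eta\Delta_x+{\rm diag}(0,0,v\cdot\nabla_x+\mathcal L_{\sigma_\eta}).
\]
The operator $\mathbb B$ is bounded from $X^{k+1}$ to $X^{k-1}$. By \eqref{L} and the commutator relations used above,
\[
(\mathbb BW,W)_{X^k}\ge c_\eta\|W\|_{k+1}^2-C\|W\|_k^2 .
\]
The theorem of Lions for coercive parabolic problems \cite[Chapter 3]{LM} therefore applies. For data in $X^k$ and sources in $L^2_tX^{k-1}$, it gives a unique solution of the linear problem in $L^2_tX^{k+1}\cap H^1_tX^{k-1}\subset C_tX^k$, with the corresponding bound.

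The map $\mathbb F$ is Lipschitz from $X^k$ to $X^{k-1}$ on bounded sets of states that stay in a compact subset of the admissible range. A contraction argument gives a local solution $W^\eta$ in the above class. It can be continued as long as $\|W^\eta\|_k$ stays bounded and $\|W^\eta-W_*\|_5\le\delta$.

\emph{Uniform bounds.} The state $W=0$, a gas at rest without droplets, solves $({\rm S}_\eta)$. We apply Proposition \ref{PN} with $m=k$, $W^1=W^\eta$ and $W^2=0$. Choose $\mathsf M$, depending on $\mathsf R$ and $W_*$, so that $\|W\|_k\le\mathsf M/2$ whenever $\mathcal E_k(W)\le2\mathcal E_k(W_0)$. As long as $\|W^\eta\|_k\le\mathsf M$ and $\|W^\eta-W_*\|_5\le\delta$, we have
\begin{equation}\label{u1}
\mathcal E_k(W^\eta(t))+c\int_0^t\mathcal D_k(W^\eta)\dd t'\le e^{Ct}\mathcal E_k(W_0).
\end{equation}
The equations also give $\|\partial_tW^\eta\|_{k-2}\le C$. By interpolation, $\|W^\eta(t)-W_0\|_{k-1}\le Ct^{1/2}$. Since $k-1\ge5$, a continuity argument shows that both conditions persist up to a time $T$ independent of $\eta$ and $\sigma$.

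\emph{Passage to the limit.} By the Arzel\`a--Ascoli theorem, a subsequence of $W^\eta$ converges in $C([0,T];X^{k-1})$, and weakly in $X^k$ at each time. The limit $W$ solves \eqref{S} and satisfies $\|W-W_*\|_5\le\delta$. Estimate \eqref{E1} follows from \eqref{u1} by lower semicontinuity. Multiplying the kinetic equation in \eqref{TS} by $f_-=\min\{f,0\}$ gives $\ddt\|f_-\|^2\le3\|f_-\|^2$, so nonnegativity is preserved.

\emph{Uniqueness and stability.} Let $W^1$ be the solution just constructed, and let $W^2$ be any admissible solution in the class of the theorem. Proposition \ref{PN} applies with $\eta=0$ and $m=k-1$. Gronwall's inequality gives uniqueness and \eqref{E2}. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
Since $\mathcal L_\sigma-\mathcal L_0=-\sigma a^*\cdot a^*$, the function $W^0$ solves the system with parameter $\sigma$ and forcing term $(0,0,-\sigma a^*\cdot a^*g^0)$. This term is $O(\sigma)$ in $L^\infty(0,T;X^{k-2})$. We apply Proposition \ref{PN} with $\eta=0$, $m=k-2\ge5$, $W^1=W^\sigma$ and $W^2=W^0$, and conclude by Gronwall's inequality. \hfill$\square$

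\section{Global stability of the Maxwellian equilibrium}
From now on $\sigma=1$, so that $\mathcal L_\sigma=\mathcal N$. By Lemma \ref{LP}(2), we may take $W_*=\bar W$. We write $V=W-\bar W=(h,u,\tilde g)$ and $\lambda=\bar n/(\bar\alpha\bar\varrho)$.

\subsection{Higher-order estimate}
\begin{lem}\label{LH}
There is a quadratic form $\mathcal F$, equivalent to $\|\cdot\|_k^2$, with the following property. Let $\eta\in(0,1]$, and let $W\in L^2_tX^{k+1}\cap H^1_tX^{k-1}$ solve $({\rm S}_\eta)$ with $\sup_t\|V\|_k$ sufficiently small. Then, uniformly in $\eta$,
\begin{equation}\label{H}
\ddt\mathcal F(V)+\frac12\|V\|_k^2\le C\|V\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Proposition \ref{PN} with $W^2=\bar W$ gives
\begin{equation}\label{h1}
\ddt\mathcal E_k(V)+c\,\mathcal D_k(V)\le C\|V\|_k^2 .
\end{equation}
The vorticity $\Omega=\curl u$ satisfies
\[
\partial_t\Omega+u\cdot\nabla\Omega-\eta\Delta\Omega+\lambda\Omega
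=\Omega\cdot\nabla u-\Omega\dv u+\curl\Big(\frac J{\alpha\varrho}-\Big(\frac n{\alpha\varrho}-\lambda\Big)u\Big).
\]
The right side is bounded in $H^{k-1}$ by $C(\|\tilde g\|_k+\|V\|_k^2)$. The standard transport estimate yields
\begin{equation}\label{h2}
\ddt\|\Omega\|_{H^{k-1}}^2+\lambda\|\Omega\|_{H^{k-1}}^2\le C\|\tilde g\|_k^2+C\|V\|_k^3 .
\end{equation}

Put $\mathcal Y=\|h\|_{H^k}^2+\|\dv u\|_{H^{k-1}}^2+\|u\|^2+\|\tilde g\|_k^2$. Then $\|V\|_k^2\le C(\|\Omega\|_{H^{k-1}}^2+\mathcal Y)$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{h3}
\mathcal Y\le\epsilon\mathcal D_k(V)+C_\epsilon\|V\|^2 .
\end{equation}
For $h$ and $\dv u$, this is interpolation in $x$. For $\tilde g$, let $\Pi_N$ be the projection on Hermite degrees at most $N$, where $N>k$. Since $\sigma=1$, the dissipation controls $\|(1+\mathcal N)^{1/2}\partial^\mu a^\nu\tilde g\|^2$ for $|\mu|+|\nu|\le k$. Thus
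\[
\|(1-\Pi_N)\tilde g\|_k^2\le\frac C{N-k}\mathcal D_k(V),\qquad\|\Pi_N\tilde g\|_k\le C_N\|\tilde g\|_{H^k_xH_v^{-3/2}} .
\]
Taking $N$ large and then interpolating in $x$ proves \eqref{h3}.

Let $\mathcal F=\mathcal E_k+A\|\Omega\|_{H^{k-1}}^2$. For $A$ large, \eqref{h1} and \eqref{h2} give
\[
\ddt\mathcal F+c\,\mathcal D_k+\|V\|_k^2\le C_A\big(\mathcal Y+\|V\|_k^3\big).
\]
We conclude by \eqref{h3} and the smallness of $\|V\|_k$.
\end{proof}

\subsection{Zero-order estimate}
\begin{lem}\label{LZ}
There is a quadratic form $\mathcal F_0$, equivalent to $\|\cdot\|^2$, with the following property. If a solution of \eqref{S} in the class of Theorem \ref{T1} satisfies \eqref{cons}, and $\sup_t\|V\|_k$ is sufficiently small, then
\begin{equation}\label{Z}
\ddt\mathcal F_0(V)+c\|V\|^2\le C\|V\|_k^3 .
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ denote any term with $\|Q\|\le C\|V\|_k^2$, and let $\bar p'=p'(\bar\varrho)$. System \eqref{S} becomes
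\[
\left\{
\begin{aligned}
&\partial_th+\bar p'\dv u+\bar p'\bar\alpha^{-1}\dv J=Q,\\
&\partial_tu+\nabla h+(\bar\alpha\bar\varrho)^{-1}(\bar nu-J)=Q,\\
&\partial_t\tilde g+v\cdot\nabla_x\tilde g+\mathcal N\tilde g-\bar n(u-\bar\varrho\nabla h)\cdot v\sqrt M=Q .
\end{aligned}
\right.
\]
Put $r=n-\bar n$, and write $\tilde g=(r+J\cdot v)\sqrt M+g^\perp$, where $g^\perp$ has Hermite degree at least two. We pair the three equations with $\bar\alpha\bar\varrho h/\bar p'$, $\bar\alpha\bar\varrho u$ and $\tilde g/\bar n$. The first-order terms cancel. Since $\la\mathcal N\tilde g,\tilde g\ra\ge\|J\|^2+\|g^\perp\|^2$, we get
\begin{equation}\label{z1}
\ddt\Big(\frac{\bar\alpha\bar\varrho}{\bar p'}\|h\|^2+\bar\alpha\bar\varrho\|u\|^2+\frac1{\bar n}\|\tilde g\|^2\Big)+\frac2{\bar n}\big(\|\bar nu-J\|^2+\|g^\perp\|^2\big)\le C\|V\|_k^3 .
\end{equation}

Let $\Gamma_{ll'}=\int(v_lv_{l'}-\delta_{ll'})\sqrt M\,g^\perp\dd v$, and let $\Theta$ be the tensor of third Hermite moments of $g^\perp$. Taking moments of the kinetic equation gives
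\begin{gather*}
\partial_tr+\dv J=0,\qquad\partial_tJ+\nabla r+\dv\Gamma+\bar n\bar\varrho\nabla h+J-\bar nu=Q,\\
\partial_t\Gamma+\nabla J+\nabla J^{\sf T}+\dv\Theta+2\Gamma=Q .
\end{gather*}
We pass to Fourier coefficients in $x$ and omit the hats. Put $\mathcal R=|\bar nu-J|^2+\|g^\perp\|_{L^2_v}^2$. For $\xi\ne0$, define
\[
I_1=\frac{\re\big(\Gamma:\overline{i\xi\otimes J+J\otimes i\xi}\big)}{|\xi|^2},\qquad
I_2=\frac{\re\big(u\cdot\overline{i\xi h}\big)}{|\xi|^2},\qquad
I_3=\frac{\re\big(J\cdot\overline{i\xi r}\big)}{|\xi|^2}.
\]
We use $|\xi|\ge2\pi/\ell$, $|u|\le C(|J|+\mathcal R^{1/2})$ and $|\xi\otimes J+J\otimes\xi|^2\ge2|\xi|^2|J|^2$. The equations above give
\begin{align*}
\ddt I_1+|J|^2&\le C\mathcal R+C\mathcal R^{1/2}(|r|+|h|)+C|Q||V|,\\
\ddt I_2+\tfrac12|h|^2&\le C(\mathcal R+|J|^2)+C|Q||V|,\\
\ddt I_3+\tfrac12|r|^2&\le C(\mathcal R+|J|^2+|h|^2)+C|Q||V| .
\end{align*}
For $I=I_1+\epsilon_1I_2+\epsilon_2I_3$ with $\epsilon_2\ll\epsilon_1\ll1$, it follows that
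\begin{equation}\label{z2}
\ddt I+c|V|^2\le C\mathcal R+C|Q||V|,\qquad|I|\le C|V|^2 .
\end{equation}

At $\xi=0$, the conservation laws \eqref{cons} give
\[
r=0,\qquad|h|+|\bar\alpha\bar\varrho u+J|\le C\|V\|_k^2 .
\]
Hence $|V|^2\le C\mathcal R+C\|V\|_k^4$ at that frequency. Adding a small multiple of \eqref{z2}, summed over $\xi\ne0$, to \eqref{z1} proves \eqref{Z}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The integrals in \eqref{cons} are conserved. For the momentum this holds because the drag terms cancel and the pressure forces add up to $(\alpha+n)\nabla p=\nabla p$.

Let $T$ be the existence time in Theorem \ref{T1} for data near $\bar W$. Suppose that $\|V(s)\|_k$ is small at some time $s$, and consider the approximate solutions starting from $W(s)$. By \eqref{h1} and Gronwall's inequality, they satisfy $\|V^\eta(t)\|_k\le C\|V(s)\|_k$ on $[s,s+T]$. So Lemma \ref{LH} applies to them.

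We integrate \eqref{H} over $[s,t]$ and let $\eta\to0$. The left side is weakly lower semicontinuous, and the right side converges. By uniqueness, the limit is $W$. Therefore
\[
\mathcal F(V(t))+\frac12\int_s^t\|V\|_k^2\dd t'\le\mathcal F(V(s))+C\int_s^t\|V\|^2\dd t'\qquad(s\le t\le s+T).
\]
We add a large multiple $A'$ of the integrated form of \eqref{Z}, and absorb the cubic term by smallness. The functional $\mathcal G=\mathcal F(V)+A'\mathcal F_0(V)$ is equivalent to $\|V\|_k^2$ and satisfies
\[
\mathcal G(t)+c\int_s^t\mathcal G\dd t'\le\mathcal G(s)\qquad(s\le t\le s+T).
\]
If $\delta_0$ is small enough, $\mathcal G$ is thus nonincreasing, and the smallness needed to restart the solution holds at every time. The solution is global, and $(1+cT)\,\mathcal G(s+T)\le\mathcal G(s)$ for all $s\ge0$. This gives the exponential decay. \hfill$\square$

\end{document}
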